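\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conj}[theorem]{Conjecture}
\newtheorem{pblm}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\EE}{\mathbb{E}}
\DeclareMathOperator{\GR}{GR}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\HS}{HS}

\begin{document}

\title[Overdetermined determinantal ideals]{On the Hilbert series of overdetermined determinantal ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}


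\begin{abstract}
Let $\cA$ be an $m\times n$ matrix of general forms of degree $d$ in $k$ variables and let $I_t(\cA)$ be the ideal of its $t\times t$ minors, $t\ge 2$. When $k<(m-t+1)(n-t+1)$, Faug\`ere, Safey El Din and Spaenlehauer have predicted the Hilbert series of the quotient by $I_t(\cA)$, in analogy with Fr\"oberg's conjecture. We prove their prediction, for every $d$ and in every characteristic: (1) in any number of variables, as soon as $mn\ge (2tk)^{2tk^2}$ (hence, for given $k$ and $t$, for all but finitely many sizes of the matrix), and (2) in two variables, for all sizes of the matrix and of the minors.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This paper is concerned with the Hilbert series of the ideal of minors of a general homogeneous matrix. Let $\cA$ be an $m\times n$ matrix whose entries are general forms of degree $d$ in $R=K[x_1,\dots ,x_k]$, and let $I_t(\cA)$ be generated by its $t\times t$ minors. For a matrix of indeterminates the corresponding ideal is perfect of codimension $c=(m-t+1)(n-t+1)$ (cf. \cite{HE}), and the Hilbert series $P(z)/(1-z)^{mn}$ of the quotient ring is explicitly known (cf. \cite{CH}). If $k\ge c$, the free resolution of the generic ideal specializes, and $R/I_t(\cA)$ has Hilbert series $P(z^d)/(1-z)^k$. In the \emph{overdetermined} case $k<c$ the specialized complex acquires homology and no longer determines the answer.

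\vskip 2mm
Overdetermined determinantal systems arise from the MinRank problem, which asks for the points where a polynomial matrix has small rank. Their Hilbert series governs the cost of solving them with Gr\"obner bases. Faug\`ere, Safey El Din and Spaenlehauer studied this cost in \cite{FSS10} and \cite{FSS}. To treat the case $k<c$ they proposed in \cite{FSS} a determinantal variant of Fr\"oberg's conjecture, and their estimates rest on the following prediction, which they derive from it. As usual, $[\ \cdot\ ]_+$ means that a power series is cut off at its first non-positive coefficient.

\begin{conj}[Faug\`ere, Safey El Din, Spaenlehauer]\label{conj}
If $k<c$ and $\cA$ is general, then
$$\HS_{R/I_t(\cA)}(z)=\left[\frac{P(z^d)}{(1-z)^k}\right]_+ .$$
\end{conj}

For $t=1$ this is Fr\"oberg's conjecture for $mn$ forms of the same degree. It was proved by Fr\"oberg for $k=2$ (cf. \cite{Fr}) and by Anick for $k=3$ (cf. \cite{An}); for results in more variables see, for instance, \cite{HL}, \cite{Au}, \cite{Ne} and \cite{BC}. These arguments choose or move the generators independently of each other. For $t\ge 2$ this is impossible, since the minors satisfy many algebraic relations and may greatly outnumber the entries. Much less is known in that case. For linear entries and fixed $t$, Johnston, Lovitz and Vijayaraghavan showed that the minors span $R_t$ if $k$ is at most a certain constant times $mn$, which is the predicted threshold up to the value of the constant (cf. \cite{JLV}). We know of no earlier general result for $t\ge 2$ and $d\ge 2$.

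\vskip 2mm
We will consider the following questions, in which the degree of the entries is arbitrary.

\begin{pblm}\label{pblm}
Assume $t\ge 2$.
\begin{itemize}
\item[(1)] Given $k$ and $t$, does Conjecture \ref{conj} hold for all $d$ once the matrix is large enough?
\item[(2)] Does Fr\"oberg's theorem in two variables extend to minors of every size of matrices of every size?
\end{itemize}
\end{pblm}

We answer both affirmatively. Our main result is that Conjecture \ref{conj} holds for all $d$ whenever
\begin{equation}\label{bound}
mn\ge (2tk)^{2tk^2}.
\end{equation}
The bound involves neither $d$ nor the characteristic, and only one side of the matrix has to be large; so, maximal minors are included. We do not prove the conjecture in full. For each $k\ge 3$ and $t\ge 2$ finitely many pairs $(m,n)$ are left, and our results add nothing in the case of linear entries (cf. Remark \ref{scope}).

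\vskip 2mm
Our starting point is a classical property of families of linear maps: at a point where the rank is largest, the derivative sends the kernel into the image (cf. \cite{Fl}). For minors, one derivative only gives information about cofactors. We move $t$ entries of the matrix at the same time, in directions for which all terms of order less than $t$ are annihilated by a given linear form on the cokernel. It follows that a failure of maximal rank produces a $t$-linear form which vanishes on the common zeros of few multilinear forms of lower order. Such a form has small geometric rank in the sense of Kopparty, Moshkovitz and Zuiddam \cite{KMZ}. As this is a closed condition, it can be tested on a single matrix of monomials. The minors of that matrix need not have the expected Hilbert series. They only have to generate the monomials having a small exponent, and these are a small fraction of all monomials.

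\vskip 2mm
The paper is organized as follows. In section 2 we reduce Conjecture \ref{conj}, in the range that concerns us, to a maximal rank statement, and we collect what we need about multilinear forms. Section 3 contains the variation argument (cf. Theorem \ref{defect}). In section 4 we construct the monomial matrix, solve Problem \ref{pblm} (1) (cf. Theorem \ref{main}) and deduce the degree of regularity (cf. Corollary \ref{reg}). Problem \ref{pblm} (2) is solved in section 5 by a different method, based on a Gray code for the set of minors (cf. Theorem \ref{binary}).

\vskip 2mm
\noindent\underline{Notation.} $K$ is an algebraically closed field of any characteristic and $R=K[x_1,\dots ,x_k]$ with $k\ge 2$. We put $\kappa=k-1$ and $r_i=\dim_KR_i$. The integers $m,n,t,d$ satisfy $2\le t\le \min\{m,n\}$ and $d\ge 1$. We write $\MM$ for the affine space of $m\times n$ matrices with entries in $R_d$, and a property holds for a general matrix if it holds on a dense open subset of $\MM$. The sum of the coordinates of an integer vector $a$ is denoted by $|a|$.

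\section{Preliminaries}

This section fixes the maps that we are going to study and the invariant of multilinear forms that will control their rank. A general reference for determinantal ideals is \cite{BV}.

\subsection{Determinantal ideals}

Let $\Omega$ be the set of pairs consisting of $t$ rows and $t$ columns, and set
$$g:=|\Omega|=\binom mt\binom nt .$$
For $\cA\in\MM$ and $\alpha\in\Omega$ we denote by $\Delta_\alpha(\cA)\in R_{td}$ the corresponding minor. For $e\ge 0$, the graded piece $I_t(\cA)_{td+e}$ is the image of the \emph{multiplication map}
$$\mu_e(\cA):R_e^{\,\Omega}\longrightarrow R_{td+e},\qquad (\lambda_\alpha)_\alpha\longmapsto \sum_\alpha\lambda_\alpha\Delta_\alpha(\cA).$$
A linear map has \emph{maximal rank} if it is injective or surjective. The quotient $r_{td+e}/r_e=\prod_{i=1}^{\kappa}\bigl(1+\frac{td}{e+i}\bigr)$ decreases to $1$ as $e$ grows, and
\begin{equation}\label{ratio}
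\Bigl(1+\frac{td}{e+\kappa}\Bigr)^{\kappa}\le \frac{r_{td+e}}{r_e}\le \Bigl(1+\frac{td}{e+1}\Bigr)^{\kappa}.
\end{equation}
Hence, if $g\ge 2$, we may define
$$e_0:=\min\{e\ge 0 \mid g\,r_e\ge r_{td+e}\}.$$

\begin{lemma}\label{reduction}
Let $g\ge 2$ and $\cA\in\MM$. Assume that $\mu_e(\cA)$ has maximal rank for each non-negative $e\in\{e_0-1,e_0\}$. Then:
\begin{itemize}
\item[(i)] $\mu_e(\cA)$ has maximal rank for all $e\ge 0$, and
$$\HS_{R/I_t(\cA)}(z)=\left[\frac{1-gz^{td}}{(1-z)^k}\right]_+ .$$
\item[(ii)] If $g\ge (t+1)^{\kappa}$, this series is equal to $[P(z^d)/(1-z)^k]_+$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The map $\mu_{e_0}(\cA)$ is surjective, and hence so are the following ones. If $e_0\ge 1$, then $\mu_{e_0-1}(\cA)$ is injective. So are the preceding ones, because a relation can be multiplied by $x_1$. Thus the Hilbert function is $r_j-g\,r_{j-td}>0$ for $0\le j<td+e_0$, and it is zero afterwards.

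(ii) The minors of a matrix of indeterminates are linearly independent, whence $P(z)\equiv 1-gz^t$ modulo $z^{t+1}$. By \eqref{ratio} we have $e_0\le d-1$. Therefore the series $P(z^d)/(1-z)^k$ and $(1-gz^{td})/(1-z)^k$ agree up to degree $td+e_0$, where both are cut off.
\end{proof}

\begin{remark}\label{field}
In monomial bases, the entries of the matrix of $\mu_e(\cA)$ are polynomials with integer coefficients in the coordinates of $\MM$. The map $\mu_e(\cA)$ has maximal rank for some $\cA$, or equivalently for general $\cA$, if and only if a maximal minor of this matrix is a non-zero polynomial over $K$. This depends only on the characteristic of $K$, and it holds in characteristic $0$ if it holds in some positive characteristic.
\end{remark}

\subsection{Multilinear forms}

Let $V$ be a finite dimensional $K$-vector space. The following notion was introduced in \cite{KMZ}.

\begin{defn}
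The \emph{geometric rank} $\GR(T)$ of a $t$-linear form $T:V^t\to K$ is the codimension in $V^{t-1}$ of
$$Y(T):=\{(v_1,\dots ,v_{t-1})\mid T(v_1,\dots ,v_{t-1},v)=0\text{ for all }v\in V\}.$$
\end{defn}

\begin{lemma}\label{GR}
\begin{itemize}
\item[(i)] For every $\gamma$, the forms $T$ with $\GR(T)\le\gamma$ are a closed subset of the space of $t$-linear forms.
\item[(ii)] Let $U_1,\dots ,U_{t-1}\subset V$ be subspaces of dimension $s$. Assume that $(v_1,\dots ,v_{t-1})\notin Y(T)$ whenever $v_i\in U_i\setminus\{0\}$ for all $i$. Then $\GR(T)\ge s$.
\end{itemize}
\end{lemma}

\begin{proof}
The set $Y(T)$ is a cone. Statement (i) is the semicontinuity of the fibre dimension for the proper family of the projectivized cones. To see (ii), put $U=U_1\times\dots\times U_{t-1}$. Every component of $Y(T)$ contains the origin, so that $\dim (Y(T)\cap U)\ge \dim U-\GR(T)$. On the other hand, $Y(T)\cap U$ lies in the union of the subspaces $\{v_i=0\}$, which have codimension $s$ in $U$.
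\end{proof}

\section{The variation of the multiplication maps of a determinantal ideal}

In this section we show that, if $\mu_e(\cA)$ never has maximal rank, then every determinantal ideal $I_t(\cA)$ is annihilated in degree $td+e$ by a linear form of a very special kind.

We need a lemma on multilinear forms, which we prove by counting points over finite fields. The average $\EE\,\chi(T)$ appearing below is the bias used by Gowers and Wolf to define the analytic rank (cf. \cite{GW}), and inequality \eqref{lovett} is due to Lovett (cf. \cite{Lo}). We repeat its short proof.

\begin{lemma}\label{lower}
Let $K$ be the algebraic closure of a finite field and let $T:V^t\to K$ be a $t$-linear form. For $1\le a\le\gamma$, let $T_a$ be a multilinear form in the vectors $(v_i)_{i\in J_a}$, where $\emptyset\ne J_a\subsetneq\{1,\dots ,t\}$. If $T$ vanishes on
$$Z:=\{v\in V^t\mid T_1(v)=\dots=T_\gamma(v)=0\},$$
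then $\GR(T)\le\gamma$.
\end{lemma}

\begin{proof}
Fix a basis of $V$ and a finite field $\FF_q\subset K$ containing the coefficients of all these forms. Let $\chi$ be a non-trivial additive character of $\FF_q$, and let $\EE$ denote the average over the $\FF_q$-points of $V^t$.

Consider a function $F=\sum_{J\subset\{1,\dots ,t\}}F_J$, with $F_J$ multilinear over $\FF_q$ in $(v_i)_{i\in J}$ and $F_{\{1,\dots ,t\}}=T$. We claim that
\begin{equation}\label{lovett}
|\EE\,\chi(F)|\le \EE\,\chi(T).
\end{equation}
Indeed, fix $i$ and write $F=F'+F''$, where $F'$ is the sum of the $F_J$ with $i\in J$. The average of $\chi(F)$ over $v_i$ is $\chi(F'')$ if the linear form $v_i\mapsto F'$ is zero, and it is $0$ otherwise. Hence $|\EE\,\chi(F)|$ is at most the probability that this linear form is zero, and this probability equals $\EE\,\chi(F')$. Performing this step for $i=1,\dots ,t$ in turn, we discard all summands except $T$, and \eqref{lovett} follows.

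Let $\pi$ be the proportion of $\FF_q$-points of $V^t$ lying in $Z$. If the vectors $v_1,\dots ,v_t$ are chosen one after another, each equation $T_a=0$ is a homogeneous linear condition on the last vector that it involves. Hence $\pi\ge q^{-\gamma}$. Since $T$ vanishes on $Z$, the orthogonality of characters and \eqref{lovett} give
$$\pi=q^{-\gamma}\sum_{y\in\FF_q^{\gamma}}\EE\,\chi\Bigl(T+\sum_ay_aT_a\Bigr)\le \EE\,\chi(T)=\frac{|Y(T)(\FF_q)|}{q^{(t-1)\dim V}} .$$
Thus $|Y(T)(\FF_q)|\ge q^{(t-1)\dim V-\gamma}$ for arbitrarily large $q$. As $|Y(T)(\FF_q)|=O(q^{\dim Y(T)})$, we get $\dim Y(T)\ge (t-1)\dim V-\gamma$.
\end{proof}

To a linear form $\xi\in R_{td+e}^*$ and a form $f\in R_e$ we attach the $t$-linear form
$$T_{\xi,f}:R_d^{\,t}\longrightarrow K,\qquad T_{\xi,f}(v_1,\dots ,v_t)=\xi(fv_1\cdots v_t).$$
We also set
\begin{equation}\label{gamma}
\gamma_e:=r_e\sum_{i=1}^{t-1}\binom ti\binom{m-i}{t-i}\binom{n-i}{t-i}\ \le\ 2^t(mn)^{t-1}r_e .
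\end{equation}
The point is that, for fixed $t$, the source of $\mu_e(\cA)$ has dimension of order $(mn)^tr_e$, while $\gamma_e$ is smaller by a factor of order $mn$.

\begin{theorem}\label{defect}
Let $K$ be the algebraic closure of a finite field and let $e\ge 0$. Assume that $\mu_e(\cA)$ has maximal rank for no $\cA\in\MM$. Then, for every $\cA\in\MM$, there exist $0\ne\xi\in R_{td+e}^*$ and $0\ne f\in R_e$ such that
$$\xi\bigl(I_t(\cA)_{td+e}\bigr)=0\qquad\text{and}\qquad \GR(T_{\xi,f})\le\gamma_e .$$
\end{theorem}

\begin{proof}
By Lemma \ref{GR} (i), the triples $(\cA,[\xi],[f])$ satisfying both conditions form a closed subset of $\MM\times\PP(R_{td+e}^*)\times\PP(R_e)$, and its image in $\MM$ is closed. So, it is enough to treat the matrices $\cA$ in the dense open set where the rank of $\mu_e(\cA)$ takes its largest value, say $s$.

By hypothesis, there are $0\ne\lambda\in\ker\mu_e(\cA)$ and $0\ne\xi\in R^*_{td+e}$ with $\xi\circ\mu_e(\cA)=0$. Choose $\alpha\in\Omega$ with $f:=\lambda_\alpha\ne 0$. After renumbering, $\alpha$ consists of the first $t$ rows and the first $t$ columns. For $v=(v_1,\dots ,v_t)\in R_d^{\,t}$, let $\cA(v)$ be obtained from $\cA$ by adding $v_i$ to the entry in position $(i,i)$, $1\le i\le t$. For every $\beta\in\Omega$ we have an expansion
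\begin{equation}\label{expansion}
\Delta_\beta(\cA(v))=\sum_{J}\Delta_{\beta,J}\prod_{i\in J}v_i .
\end{equation}
Here $J$ runs over the subsets of $\{1,\dots ,t\}$ contained both in the row set and in the column set of $\beta$, and $\Delta_{\beta,J}$ is, up to sign, the minor of $\cA$ obtained by removing the rows and the columns $J$ from $\beta$. The set $J=\{1,\dots ,t\}$ occurs only for $\beta=\alpha$, and then $\Delta_{\alpha,J}=1$.

For every pair $(\beta,J)$ occurring in \eqref{expansion} with $0<|J|<t$, and every monomial $w\in R_e$, consider the multilinear form
$$(v_i)_{i\in J}\longmapsto \xi\Bigl(w\,\Delta_{\beta,J}\prod_{i\in J}v_i\Bigr).$$
This is a list of $\gamma_e$ forms. By Lemma \ref{lower}, it suffices to prove that $T_{\xi,f}(v)=0$ for every common zero $v$ of these forms.

Fix such a $v$ and define a linear form $\psi$ on $R_e^{\,\Omega}$ by $\psi(\lambda')=\xi(\lambda'_\alpha v_1\cdots v_t)$. It follows from \eqref{expansion} and $\xi\circ\mu_e(\cA)=0$ that
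\begin{equation}\label{order}
\xi\circ\mu_e(\cA(\varepsilon v))=\varepsilon^t\psi\qquad\text{for all }\varepsilon\in K .
\end{equation}
Choose $\xi_1,\dots ,\xi_s\in R^*_{td+e}$ such that the forms $\xi_i\circ\mu_e(\cA)$ are linearly independent. All of them vanish at $\lambda$. If $\psi(\lambda)\ne 0$, the $s+1$ forms
$$\xi_1\circ\mu_e(\cA(\varepsilon v)),\ \dots ,\ \xi_s\circ\mu_e(\cA(\varepsilon v)),\ \psi$$
are linearly independent for $\varepsilon=0$, and hence for some $\varepsilon\ne0$. By \eqref{order}, the map $\mu_e(\cA(\varepsilon v))$ then has rank at least $s+1$, contrary to the definition of $s$. Therefore $T_{\xi,f}(v)=\psi(\lambda)=0$, as required.
\end{proof}

\section{The Hilbert series of the determinantal ideal of a large matrix}

We now turn to Problem \ref{pblm} (1). We will contradict the conclusion of Theorem \ref{defect} with a matrix of monomials. Given an integer $\tau\ge1$, we say that a monomial $x_1^{w_1}\cdots x_k^{w_k}$ is \emph{$\tau$-thin} if $w_i<\tau$ for some $i$. Our first lemma shows that only the thin monomials have to be controlled.

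\begin{lemma}\label{interior}
Let $e\ge0$ and $\rho\ge1$ be integers and set $\tau=e+t^2\rho$. If $0\ne\xi\in R^*_{td+e}$ vanishes on all $\tau$-thin monomials, then $\GR(T_{\xi,f})\ge r_\rho$ for every $0\ne f\in R_e$.
\end{lemma}

\begin{proof}
Fix a monomial order and let $w$ be the smallest monomial of degree $td+e$ with $\xi(w)\ne0$. Then $\xi(F)\ne0$ for every form $F$ whose leading monomial $\ini(F)$ is $w$. All exponents of $w$ are at least $e+t^2\rho$. So, $w=\ini(f)\,u$, where $u$ is a monomial of degree $td$ with all exponents at least $t^2\rho$.

List the $td$ variables occurring in $u$ by increasing index and distribute them cyclically among $t$ factors. We get $u=u_1\cdots u_t$, where each $u_i$ has degree $d$ and all its exponents are at least $t\rho$. For $1\le i\le t-1$, set
$$U_i:=(u_i/x_1^{\rho})\,R_\rho\subset R_d .$$
If $v_i\in U_i\setminus\{0\}$, then $\ini(v_1\cdots v_{t-1})=u_1\cdots u_{t-1}\,w'/x_1^{(t-1)\rho}$ for some monomial $w'$ of degree $(t-1)\rho$. Since $w'$ divides $u_t$, we may take $v_t=u_t\,x_1^{(t-1)\rho}/w'\in R_d$. Then $\ini(fv_1\cdots v_t)=w$, whence $T_{\xi,f}(v_1,\dots ,v_t)\ne0$. We conclude by Lemma \ref{GR} (ii).
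\end{proof}

Next we cover the thin monomials by products of $t$ monomials taken from $t$ short lists.

\begin{lemma}\label{cover}
Assume $d\ge 2tk^2$, $0\le e\le d/(2k)$ and $\tau\ge1$. Set
$$h=\Bigl\lfloor\frac e\kappa\Bigr\rfloor+1,\qquad M=\Bigl\lfloor\frac d{2tk^2}\Bigr\rfloor,\qquad B=\Bigl\lceil\frac\tau h\Bigr\rceil\Bigl\lceil\frac{tM}h\Bigr\rceil^{\kappa-1}.$$
Then there are sets $E_1,\dots ,E_t$ of monomials of degree $d$, with
$$|E_i|\le 2k\kappa\,(4tk^2)^{\kappa}\,(2^{\kappa}B)^{1/t},$$
such that every $\tau$-thin monomial of degree $td+e$ is divisible by a product $u_1\cdots u_t$ with $u_i\in E_i$.
\end{lemma}

\begin{proof}
For every thin monomial there are two distinct indices such that the exponent is largest at the first one and less than $\tau$ at the second one. We treat the $k\kappa$ ordered pairs of indices separately, and at the end we take the unions of the resulting sets. By symmetry, it suffices to consider the monomials $x_1^{w_1}\cdots x_k^{w_k}$ of degree $td+e$ for which $w_k$ is the largest exponent and $w_1<\tau$. Put $w'=(w_1,\dots ,w_\kappa)$. Then
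\begin{equation}\label{room}
\frac{|w'|}{t}\le (d+e)\Bigl(1-\frac1k\Bigr)\le d-\frac d{2k}.
\end{equation}
Dividing with remainder twice, we write
$$w'=tMa+hb+b',$$
where $a,b,b'$ are vectors of non-negative integers with $hb_l+b'_l<tM$ and $b'_l<h$ for $1\le l\le\kappa$.

By \eqref{room} we have $Ma_l<d$, and $M>d/(4tk^2)$. Hence $a$ takes at most $(4tk^2)^\kappa$ values. Moreover, $b_1<\lceil\tau/h\rceil$ and $b_l<\lceil tM/h\rceil$ for $l\ge2$. Thus the coordinates of $b$ can be written using a fixed set of $\ell$ binary positions altogether, with $2^\ell\le2^\kappa B$. Split these positions, once and for all, into $t$ groups of at most $\lceil\ell/t\rceil$ elements, and let $b^{(i)}$ be the vector obtained from $b$ by keeping only the digits in the $i$-th group. Then $b=b^{(1)}+\dots+b^{(t)}$, and $b^{(i)}$ takes at most $2(2^\kappa B)^{1/t}$ values.

Set $a^{(i)}=Ma+hb^{(i)}$. Since $h|b^{(i)}|\le\kappa tM\le d/(2k)$, it follows from \eqref{room} that $|a^{(i)}|\le d$. So,
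$$u_i:=x_1^{a^{(i)}_1}\cdots x_\kappa^{a^{(i)}_\kappa}\,x_k^{\,d-|a^{(i)}|}$$
is a monomial of degree $d$, and it takes at most $2(4tk^2)^\kappa(2^\kappa B)^{1/t}$ values. In $u_1\cdots u_t$, the exponent vector of the first $\kappa$ variables is $w'-b'$. The exponent of $x_k$ is
$$td-|w'|+|b'|=w_k-e+|b'|\le w_k,$$
because $|b'|\le\kappa(h-1)\le e$. Therefore $u_1\cdots u_t$ divides the given monomial.
\end{proof}

We can now prove the main result of the paper.

\begin{theorem}\label{main}
Let $k\ge2$ and $2\le t\le\min\{m,n\}$, and assume $mn\ge(2tk)^{2tk^2}$. Let $d\ge1$ and let $\cA$ be a general $m\times n$ matrix of forms of degree $d$ in $k$ variables. Then $\mu_e(\cA)$ has maximal rank for every $e\ge0$, and
$$\HS_{R/I_t(\cA)}(z)=\left[\frac{1-\binom mt\binom nt z^{td}}{(1-z)^k}\right]_+=\left[\frac{P(z^d)}{(1-z)^k}\right]_+ .$$
In particular, Conjecture \ref{conj} holds for these $m,n,t,k$ and all $d$.
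\end{theorem}

\begin{proof}
Set $N=mn$. Since $\max\{m,n\}\ge\sqrt N>t$, we have
$$g\ge\max\{m,n\}\ge(2tk)^{tk^2}\ge(2tk+1)^\kappa .$$
Applying \eqref{ratio} with $e=\lfloor d/(2k)\rfloor$, we get
\begin{equation}\label{esmall}
e_0\le d/(2k).
\end{equation}
By Lemma \ref{reduction}, it suffices to prove that, for each non-negative $e\in\{e_0-1,e_0\}$, the map $\mu_e(\cA)$ has maximal rank for some $\cA$. By Remark \ref{field}, we may assume that $K$ is the algebraic closure of a finite field.

We will use the following construction. Let $E_1,\dots ,E_t$ be sets of monomials of degree $d$ with
\begin{equation}\label{fit}
|E_i|\le N/(4t^2).
\end{equation}
Then $|E_i|\le\lfloor m/t\rfloor\lfloor n/t\rfloor$. Choose $t$ blocks of size $\lfloor m/t\rfloor\times\lfloor n/t\rfloor$ along the diagonal of an $m\times n$ matrix, write the elements of $E_i$ in the $i$-th block, and fill all other positions with zeros. Call this matrix $\cA_0$. Taking one row and one column from each block, we see that
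\begin{equation}\label{products}
u_1\cdots u_t\in I_t(\cA_0)\qquad\text{for all }u_i\in E_i .
\end{equation}

\vskip 2mm
\noindent\underline{Case 1.} Assume $d<2tk^2$. Then $r_d\le(d+1)^\kappa\le(2tk^2)^\kappa\le N/(4t^2)$, and we can take each $E_i$ to be the set of all monomials of degree $d$. By \eqref{products}, all maps $\mu_e(\cA_0)$ are surjective.

\vskip 2mm
\noindent\underline{Case 2.} Assume $d\ge2tk^2$, and fix a non-negative $e\in\{e_0-1,e_0\}$. Let $h$ and $M$ be as in Lemma \ref{cover}, which applies thanks to \eqref{esmall}. Note that $e+1\le\kappa h$ and $e+1+\kappa\le2\kappa h$. We set
$$Q=(2^tN^{t-1})^{1/\kappa},\qquad\rho=2\kappa h\lceil Q\rceil,\qquad\tau=e+t^2\rho .$$
Then $r_\rho/r_e=\prod_{i=1}^\kappa\frac{\rho+i}{e+i}>\bigl(\frac{\rho}{2\kappa h}\bigr)^\kappa\ge2^tN^{t-1}$, and \eqref{gamma} yields
\begin{equation}\label{rho}
r_\rho>\gamma_e .
\end{equation}

\vskip 2mm
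\noindent{\bf Claim:} For this value of $\tau$, the sets $E_i$ of Lemma \ref{cover} satisfy \eqref{fit}.

\vskip 2mm
\noindent{\bf Proof of the Claim:} Since $e+1\ge e_0$, it follows from \eqref{ratio} that
$$N^t\ge g\ge\frac{r_{td+e+1}}{r_{e+1}}\ge\Bigl(\frac{td}{2\kappa h}\Bigr)^\kappa .$$
Hence $d/h\le\kappa N^{t/\kappa}$ and $tM/h\le d/(2k^2h)\le\frac12N^{t/\kappa}$. Consequently,
$$\Bigl\lceil\frac{tM}h\Bigr\rceil\le N^{t/\kappa}.$$
We also have $\lceil\tau/h\rceil\le\kappa+2\kappa t^2\lceil Q\rceil\le5\kappa t^2Q$. Multiplying these estimates, we obtain
$$2^\kappa B\le 5\kappa t^2\,2^{\kappa+t/\kappa}\,N^{\,t-1/\kappa}.$$
As $t\ge2$ and $t^{2/t}<2.1$, this gives $(2^\kappa B)^{1/t}\le10\,\kappa\,2^{\kappa/2}N^{1-1/(\kappa t)}$. Using $4\sqrt2\,tk^2\le(2tk)^2$ and $80\,t^2k^3\le(2tk)^4$, we deduce
$$4t^2|E_i|\le80\,t^2k^3\,(2tk)^{2\kappa}N^{1-1/(\kappa t)}\le(2tk)^{2k+2}\,N^{1-1/(\kappa t)}.$$
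Finally, $N^{1/(\kappa t)}\ge(2tk)^{2k^2/(k-1)}\ge(2tk)^{2k+2}$ by hypothesis. Thus $4t^2|E_i|\le N$, which is the Claim.

\vskip 2mm
So, we can form the matrix $\cA_0$. By \eqref{products}, the ideal $I_t(\cA_0)$ contains all $\tau$-thin monomials of degree $td+e$. Suppose that $\mu_e(\cA)$ has maximal rank for no $\cA$. Theorem \ref{defect}, applied to $\cA_0$, provides $\xi\ne0$ vanishing on these monomials and $f\ne0$ with $\GR(T_{\xi,f})\le\gamma_e$. But Lemma \ref{interior} gives $\GR(T_{\xi,f})\ge r_\rho$, and this contradicts \eqref{rho}.
\end{proof}

The \emph{degree of regularity} of an Artinian homogeneous ideal $I$ is the least $j$ with $I_j=R_j$. It is the invariant that enters the complexity estimates of \cite{FSS}. Theorem \ref{main} determines it, also for random matrices over large finite fields.

\begin{corollary}\label{reg}
Assume \eqref{bound} and set $\theta=td/(g^{1/\kappa}-1)$.
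\begin{itemize}
\item[(i)] For general $\cA$, the degree of regularity of $I_t(\cA)$ is $td+e_0$, and $\theta-\kappa\le e_0<\theta$.
\item[(ii)] If $\cA$ is chosen uniformly among the matrices with coefficients in $\FF_q$, the conclusion of Theorem \ref{main} holds with probability at least $1-2t\,r_{td+e_0}/q$.
\end{itemize}
\end{corollary}

\begin{proof}
(i) The first assertion is contained in Theorem \ref{main}. By \eqref{ratio} we have $g\ge(1+td/(e_0+\kappa))^\kappa$ and, if $e_0\ge1$, also $g<(1+td/e_0)^\kappa$. These inequalities give the bounds for $e_0$.

(ii) By Lemma \ref{reduction}, it suffices that at most two determinants do not vanish at $\cA$. By Remark \ref{field}, they can be chosen to be non-zero polynomials over $\FF_q$, each of degree at most $t\,r_{td+e_0}$. A non-zero polynomial of degree $\delta$ vanishes on a proportion at most $\delta/q$ of the $\FF_q$-points.
\end{proof}

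\begin{remark}\label{scope}
For fixed $m,n,t,k$ satisfying \eqref{bound}, the theorem says that $I_t(\cA)$ is a power of the maximal ideal as long as $r_{td}\le g$. This includes $d=1$, where it is elementary (cf. Case 1). For all larger $d$ the minors are linearly independent and $e_0$ grows linearly with $d$, and it is in this range that the main content of the theorem lies. In particular, the theorem does not reach the MinRank instances with linear entries and $k$ comparable to $mn$ that are used in cryptography. We have not tried to optimize the bound \eqref{bound}.
\end{remark}

\section{The Hilbert series of a determinantal ideal in two variables}

In this last section we take $k=2$ and we remove the hypothesis on the size of the matrix. We identify $R_i$ with the space of polynomials of degree at most $i$ in one variable $x$. Let $W=\wedge^tK^m\otimes\wedge^tK^n$, with its standard basis $(\omega_\alpha)_{\alpha\in\Omega}$, and put
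$$\Delta(\cA)=\sum_\alpha\Delta_\alpha(\cA)\,\omega_\alpha\in W\otimes R_{td}.$$
Any $p\in W\otimes R_{td}$ defines multiplication maps $\mu_e(p):R_e^{\,\Omega}\to R_{td+e}$, and $\mu_e(\Delta(\cA))=\mu_e(\cA)$. We will exhibit one suitable $p$ in the closure of $\Delta(\MM)$.

The first lemma is an explicit form of the irreducibility of the space of rational curves of given degree in a Grassmannian (cf. \cite{St}).

\begin{lemma}\label{closure}
Let $b_1,\dots ,b_t\in K[x]^m$ and $c_1,\dots ,c_t\in K[x]^n$. If
$$p=(b_1\wedge\dots\wedge b_t)\otimes(c_1\wedge\dots\wedge c_t)$$
has degree exactly $td$, then $p$ lies in the closure of $\Delta(\MM)$.
\end{lemma}

\begin{proof}
Let $\delta$ be the degree of $b_1\wedge\dots\wedge b_t$. If the leading coefficients of the $b_i$ satisfy a linear relation, we can lower the degree of a vector of highest degree in the relation by adding polynomial multiples of the others. This does not change the exterior product. So, we may assume that the leading coefficients are independent, and then $\sum_i\deg b_i=\delta$.

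For a vector $a=(a_1,\dots ,a_t)$ of non-negative integers, let $X(a)$ be the closure of the set of products $b_1\wedge\dots\wedge b_t$ with $\deg b_i\le a_i$. It does not depend on the order of the $a_i$. Suppose that $j:=a_1-a_2-1\ge1$, and write $b_1=x^jb'+b''$ with $\deg b'\le a_2+1$ and $\deg b''<j$. For $\varepsilon\ne0$ we have
$$b_1\wedge(b_2+\varepsilon b')=(b''-\varepsilon^{-1}x^jb_2)\wedge(b_2+\varepsilon b'),$$
and the factors on the right have degrees at most $a_1-1$ and $a_2+1$. Letting $\varepsilon$ tend to $0$, we get $X(a)\subset X(a_1-1,a_2+1,a_3,\dots ,a_t)$. Repeating this step, we see that $b_1\wedge\dots\wedge b_t\in X(a)$ for a vector $a$ with $|a|=\delta$ whose coordinates differ by at most $1$. In particular, $0\le a_i\le d$.

The integers $d-a_i$ also differ by at most $1$, and their sum $td-\delta$ is the degree of $c_1\wedge\dots\wedge c_t$. Applying the same argument to the $c_i$, we are reduced to the case $\deg b_i\le a_i$ and $\deg c_i\le d-a_i$. Then $\cA=\sum_ib_ic_i^{\rm tr}$ belongs to $\MM$, and $\Delta(\cA)=p$ by the Cauchy--Binet formula.
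\end{proof}

Two elements of $\Omega$ will be called \emph{adjacent} if one is obtained from the other by exchanging a single row or a single column. The next lemma is a consequence of the revolving door ordering of subsets (cf. \cite{NW}).

\begin{lemma}\label{gray}
The set $\Omega$ can be ordered in such a way that consecutive elements are adjacent.
\end{lemma}

\begin{proof}
We first show, by induction on $n$, that for $0\le i\le n$ the $i$-subsets of $\{1,\dots ,n\}$ can be listed so that consecutive ones differ by one exchange. By symmetry, such a list can then start at any subset. The cases $i=0$ and $i=n$ are trivial. Otherwise, we list the subsets avoiding $n$, we exchange an element of the last one for $n$, and we go on with a list of the subsets containing $n$. To order $\Omega$, we run through the list of row sets and, for each of them, through the list of column sets, alternately forwards and backwards.
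\end{proof}

\begin{theorem}\label{binary}
Let $k=2$, $2\le t\le\min\{m,n\}$ and $d\ge1$. If $\cA$ is a general $m\times n$ matrix of binary forms of degree $d$, then $\mu_e(\cA)$ has maximal rank for every $e\ge0$. In particular, Conjecture \ref{conj} holds for $k=2$.
\end{theorem}

\begin{proof}
If $g=1$, the maps are injective. Assume $g\ge2$. Then $\max\{m,n\}>t$, so that $g\ge t+1$. By Lemma \ref{reduction}, it suffices to prove maximal rank for $0\le e\le e_0$. By Remark \ref{field}, we may assume that $K$ contains an element $s$ which is transcendental over the prime field.

Walking back and forth along the list of Lemma \ref{gray}, we obtain a sequence $\beta_0,\beta_1,\beta_2,\dots$ in $\Omega$ such that $\beta_{i-1}$ and $\beta_i$ are adjacent and such that, for every $b\ge0$,
\begin{equation}\label{window}
\text{the }g\text{ elements }\beta_i\text{ with }b(g-1)\le i\le(b+1)(g-1)\text{ are distinct.}
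\end{equation}
Let $D_i$ be the matrix unit, of size $m$ or $n$, which sends the basis vector removed from $\beta_{i-1}$ to the one inserted in $\beta_i$. The elementary matrix $1+yD_i$ acts on $W$ as $1+yN_i$, where $N_i$ has integer entries and $N_i\omega_{\beta_{i-1}}=\pm\omega_{\beta_i}$. We define
$$p=(1+s^{td}xN_{td})\cdots(1+s^2xN_2)(1+sxN_1)\,\omega_{\beta_0}=\sum_{i=0}^{td}p_ix^i .$$
The lowest power of $s$ in $p_i$ comes from the $i$ rightmost factors. So, setting $\nu(i)=i(i+1)/2$, we have
\begin{equation}\label{leading}
p_i\equiv\pm s^{\nu(i)}\omega_{\beta_i}\pmod{s^{\nu(i)+1}}\qquad\text{for }0\le i\le td .
\end{equation}
In particular, $p$ has degree $td$. It is the image of $\omega_{\beta_0}$ under a pair of polynomial matrices, and therefore it has the form required in Lemma \ref{closure}. Since maximal rank is an open condition, it remains to show that $\mu_e(p)$ has maximal rank for $0\le e\le e_0$.

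The matrix of $\mu_e(p)$ has rows indexed by the pairs $(\alpha,b)$ with $\alpha\in\Omega$ and $0\le b\le e$, and columns indexed by $0\le l\le td+e$. Its entry is the $\alpha$-coordinate of $p_{l-b}$, where $p_i=0$ for $i<0$ and for $i>td$. Set
$$L=\min\{g(e+1),\,td+e+1\}\qquad\text{and}\qquad b(l)=\lfloor l/g\rfloor\quad\text{for }0\le l<L .$$
As $e\le e_0$, we have $ge<td+e$, whence $b(L-1)=e$. The function $l-b(l)$ is non-decreasing, and so it takes values between $0$ and $td$. We select the columns $0,\dots ,L-1$ and the rows $(\beta_{l-b(l)},b(l))$, $0\le l<L$. These rows are distinct by \eqref{window}.

By \eqref{leading}, the entry $(l,l')$ of this square submatrix has order at least $\nu(l'-b(l))$ in $s$, and equality holds for $l=l'$. Since $\nu(l'-b)=\nu(l')+\nu(-b)-l'b$, the term of the determinant corresponding to a permutation $\sigma$ has order at least
$$\sum_l\bigl(\nu(l)+\nu(-b(l))\bigr)-\sum_l\sigma(l)\,b(l).$$
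By the rearrangement inequality, this number is minimal exactly when $b(\sigma(l))=b(l)$ for all $l$. If such a $\sigma$ satisfies $\sigma(l)\ne l$, then $\beta_{\sigma(l)-b(l)}\ne\beta_{l-b(l)}$ by \eqref{window}, and the entry $(l,\sigma(l))$ has order larger than $\nu(\sigma(l)-b(l))$ by \eqref{leading}. Hence the identity gives the only term of lowest order. The determinant is therefore non-zero, and $\mu_e(p)$ has rank $L$.
\end{proof}

\begin{example}
Let $\cA$ be a general $2\times4$ matrix of binary forms of degree $7$. Then $I_2(\cA)$ has $6$ generators of degree $14$, and $e_0=2$. The Hilbert function of $R/I_2(\cA)$ is
$$1,\ 2,\ \dots ,\ 14,\ 9,\ 4,\ 0 .$$
It is the same as for $6$ general forms of degree $14$, although the minors satisfy the Pl\"ucker relation.
\end{example}

\end{document}
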